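\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,url}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(3)}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\op}[1]{\operatorname{#1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\swapnumbers
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{topic}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Complex reflections of order three and the monster manifold}
\author{Claude}
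\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed spin manifold of dimension $24$ with a smooth action of the monster. The equivariant Witten genus of $X$ is a graded virtual representation of the monster. The monster manifold problem, which goes back to Hirzebruch, asks whether it can be the moonshine module. Gettig recently ruled out connected manifolds whose normalized Witten genus is exactly $j-744$.

We show that the answer is negative for every $X$, connected or not, even if finitely many graded pieces are ignored. We also show that if $X$ is connected and the action is non-trivial, then $3$ divides $\Ah(X)$. So the genus of such an $X$ is not $j+c$ for any constant $c$. The proof turns an element of class $3B$ into a complex reflection of order three and uses the covering ramified along its mirror.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the hope of finding the moonshine module in the index theory of a $24$ dimensional manifold. We first describe the problem and what is known about it. The new results are listed in \ref{t-summary}.

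\begin{topic}{\bf Notation and background: }
Let $\MM$ be the monster simple group and let $V^{\natural}=\bigoplus_{k\geq 0}V_k$ be the moonshine module of \cite{FLM}. For $g\in\MM$, put $T_g=\sum_k \tr(g|V_k)q^{k-1}$. These series were predicted by Conway and Norton \cite{CN} and determined by Borcherds \cite{B:MM}. We need only two of them. If $z$ is an element of class $3B$, then
\begin{equation}
T_1=j-744, \qquad T_z=12+q^{-1}\prod_{n\geq 1}(1+q^n+q^{2n})^{-12}.
\label{eq-MT}
\end{equation}

Let $X$ be a closed spin manifold of dimension $24$, with complexified tangent bundle $T_{\CC}X$. Define vector bundles $\Theta_k$ on $X$ by
\[
\sum_{k\geq 0}\Theta_k q^k=\bigotimes_{n\geq 1}\Bigl(\sum_{i\geq 0}q^{ni}\Sym^i T_{\CC}X\Bigr).
\]
By a {\it spin action} we mean a smooth action together with a lift to the spin structure. Given a spin action of a finite group on $X$, the index $\Ind(X,\Theta_k)$ of the Dirac operator twisted by $\Theta_k$ is a virtual representation. Its dimension is $\Ah(X,\Theta_k)$. The (normalized) {\it equivariant Witten genus} of $X$ is
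\[
\Phi_g(X)=\sum_{k\geq 0}\tr\bigl(g\,|\Ind(X,\Theta_k)\bigr)q^{k-1}.
\]
If $p_1(X)=0$, then $\Phi_1(X)=\Ah(X)(j-744)+\Ah(X,T_{\CC}X)$. Hirzebruch's prize question \cite[pp.~86--87]{HBJ} asked for such an $X$ with $\Ah(X)=1$ and $\Ah(X,T_{\CC}X)=0$. The motive was that an action of $\MM$ on $X$ would produce representations with the dimensions of the $V_k$. Mahowald and Hopkins \cite{MH} constructed a manifold with these invariants, without an action. The problem behind the prize question is the following.
\end{topic}

\begin{problem}[cf. \cite{HBJ}, \cite{B:PM}, \cite{A:MP}]
\label{p-main}
{\it Is there a closed $24$ dimensional manifold with a spin action of $\MM$ whose equivariant Witten genus is given by the series $T_g$, at least up to their constant terms?}
\end{problem}

A candidate comes from complex hyperbolic geometry. Allcock's monstrous proposal \cite{A:MP} concerns a group $\Gamma$ acting on the complex $13$--ball and generated by complex reflections of order three. This is the group studied by Basak in \cite{TB:EL2}. The proposal leads to a complex $12$--manifold with an action of $\MM$. Allcock asked whether a compactification of it could be the monster manifold (remark (7) of \cite{A:MP}; see also \cite{TB:R}). In the negative direction, Gettig has recently answered Hirzebruch's question in its literal form.

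\begin{thm}[\cite{G}, corollary 4.4]
The monster has no non-trivial smooth action on a closed connected $24$ dimensional spin manifold $X$ with $\Ah(X)=1$ and $\Ah(X,T_{\CC}X)=0$.
\end{thm}

This statement leaves two possibilities for problem \ref{p-main}. First, $\Ah(X,T_{\CC}X)$ is only the constant term of the genus. A manifold with genus $j+c$ would serve equally well to construct $V_2,V_3,\dotsc$. Second, $X$ might be disconnected. In that case the non-equivariant genus gives no obstruction at all: one can add a free orbit of spheres to the manifold of \cite{MH} with the trivial action.

\begin{topic}{\bf Summary of results: }
\label{t-summary}
We exclude both possibilities. The main result answers problem \ref{p-main} in the negative, with no assumption on connectedness or on $p_1$.
\end{topic}

\begin{theorem}
\label{th-main}
Let $X$ be a closed $24$ dimensional manifold with a spin action of $\MM$ and let $\mu$ be an integer. Suppose that $\Ind(X,\Theta_k)=\mu V_k$ as virtual representations for all sufficiently large $k$. Then $3$ divides $\mu$. In particular, $\mu\neq 1$.
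\end{theorem}

For connected manifolds, the leading coefficient of the genus is already an obstruction. Let $\Zt$ be the ring of rational numbers with denominator prime to $3$.

\begin{theorem}
\label{th-conn}
Let $X$ be a closed connected oriented manifold of even dimension at most $26$, with a non-trivial smooth action of $\MM$.

(a) One has $\Ah(X,W)\in 3\Zt$ for every $\MM$--equivariant complex vector bundle $W$.

(b) If $X$ is spin of dimension $24$, then every coefficient of $\Phi_1(X)$ is divisible by $3$. So $\Phi_1(X)\neq j+c$ for all constants $c$.

(c) If $X$ is a complex manifold and the action is holomorphic, then $3$ divides $\chi(X,\cO_X)$.
\end{theorem}

In particular, no smooth equivariant compactification of Allcock's candidate solves problem \ref{p-main}. We make no claim about orbifolds, about actions that are not smooth, or about manifolds of higher dimension.

The proof has two points of resemblance with \cite{TB:EL2}. In that article, complex reflections of order three are studied by removing their mirrors and passing to coverings of the quotient that ramify along the mirrors. Then automorphic forms are restricted to the fixed locus of a finite group, where they become modular forms of prime level. Similar devices appear below for the element $z$. No theorem of \cite{TB:EL2} is needed.

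Section \ref{sec-general} collects facts from index theory. In section \ref{sec-group} we show that a representation of the centralizer of $z$ has dimension divisible by $3^7$ if $z$ acts on it as a non-trivial scalar.

Section \ref{sec-mirror} has the main argument. After blowing up its fixed set, $z$ acts as a complex reflection of order three, so the quotient $Y$ by $z$ is a smooth manifold. The ramified covering over $Y$ determines a line bundle on which $z$ acts as a non-trivial scalar. This forces all characteristic numbers of $Y$ to be divisible by $3^7$. The denominator of $\Ah$ in dimension $24$ absorbs at most $3^6$, and theorem \ref{th-conn} follows.

In section \ref{sec-fixed} we express $\Phi_z(X)$ as an integral over the fixed locus of $z$ and find its growth at the cusp $q=1$. The growth detects the components of $X$ on which $z$ acts trivially. This gives theorem \ref{th-main}.

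Several ingredients have antecedents in algebraic geometry. Karpenko and Merkurjev \cite{KM} use the greatest common divisor of the dimensions of the representations with a given central character. Haution \cite{H:FP}, \cite{H:ED} uses the representation theory of non-abelian $p$--groups to control Chern numbers modulo $p$. Trading divisibility of Chern numbers against the denominators of the Todd class appears in \cite{ELW} and, for abelian group actions, in \cite{KZ}. Lemma \ref{l-model} combines these ideas in the smooth category. The formula for characteristic classes of a ramified covering is due to Hirzebruch \cite{Hi}.

\begin{topic}{\bf Index of notation: } Groups and conjugacy classes are named as in \cite{Atlas}.
\begin{tabbing}
$\Ah(B,W)$XX\= \kill
$a(x)$ \> the power series $(x/2)/\sinh(x/2)$.\\
$\Ah(B,W)$ \> the number $\int_B\Ah(TB)\ch W$.\\
$D$ \> the mirror of $z$ in $\tX$; its normal bundle is $\nu$.\\
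$G$ \> a finite group with a central element $z$ of order $3$.\\
$I(B)$ \> the $\Zt$--span of the numbers $\Ah(B,W)$ for $G$--bundles $W$.\\
$L$ \> the line bundle on $Y$ given by the ramified covering $\tX\to Y$.\\
$m$ \> an exponent for which condition \eqref{eq-m} holds.\\
$\omega$ \> $e^{2\pi i/3}$.\\
$R(B)$ \> the $\Zt$--span of the Chern characters of $G$--bundles on $B$.\\
$\tX$ \> the blow-up of $X$ along the fixed set of $z$.\\
$Y$ \> the quotient $\tX/\langle z\rangle$.
\end{tabbing}
\end{topic}

\section{Some generalities on indices of equivariant bundles}
\label{sec-general}

\begin{topic}{\bf Groups, manifolds and weights: }
\label{t-setup}
Let $G$ be a finite group with a central element $z$ of order $3$. Let $m\geq 0$ be an integer such that
\begin{equation}
3^m \text{ divides } \dim U \text{ for every $\CC G$--module $U$ on which $z$ acts as $\omega$ or as $\bar{\omega}$.}
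\label{eq-m}
\end{equation}
A {\it $G$--manifold} is a closed oriented smooth manifold of even dimension, not necessarily connected, with a smooth action of $G$ that preserves orientation. A {\it $G$--bundle} is an equivariant complex vector bundle. We may assume that bundles have constant rank, by treating the $G$--orbits of components separately.

Suppose $z$ acts trivially on a $G$--manifold $B$. We say that a $G$--bundle on $B$ has {\it weight} $i$ if $z$ acts on it as $\omega^i$. Since $z$ is central, every $G$--bundle on $B$ is a direct sum of $G$--bundles of weights $0$, $1$ and $2$.
\end{topic}

\begin{topic}{\bf The module of indices: }
\label{t-RI}
Let $B$ be a $G$--manifold of dimension $2d$ and let $\pm x_1,\dotsc,\pm x_d$ be the formal Chern roots of $T_{\CC}B$. Then $\Ah(TB)=\prod_i a(x_i)$. Let $R(B)\subseteq H^{*}(B,\QQ)$ be the $\Zt$--span of the ordinary Chern characters of $G$--bundles. This is a ring. Put
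\[
I(B)=\Bigl\lbrace \int_B\Ah(TB)\,\eta \;\colon\; \eta\in R(B)\Bigr\rbrace\subseteq\QQ.
\]
If $u\in R(B)$ has degree zero part $1$, then $u-1$ is nilpotent. By the binomial series, $u^{-1}$ and $u^{\pm 1/2}$ are then polynomials in $u$ with coefficients in $\ZZ[1/2]$. In particular they belong to $R(B)$.
\end{topic}

\begin{lemma}
\label{l-index}
Suppose $z$ acts trivially on the $G$--manifold $B$ and $W$ is a $G$--bundle of weight $1$ or $2$. Then $\Ah(B,W)\in 3^m\Zt$.
\end{lemma}

\begin{proof}
Let $\dim B=2d$ and $\Lambda=\bigoplus_i\Lambda^iT_{\CC}B$. Put $u=4^{-d}\ch\Lambda=\prod_i\cosh^2(x_i/2)$. By the index theorem (\cite{AS}; \cite[III.13]{LM}), the signature operator twisted by $W\otimes\Lambda^{\otimes k}$ has index
\[
\int_B\ch(W\otimes\Lambda^{\otimes k})\prod_i\frac{x_i}{\tanh(x_i/2)}
=2^{d(2k+1)}\int_B\Ah(TB)\ch(W)\,u^{k+1/2}.
\]
Choose the metric and connections to be $G$--invariant. Then the kernel and cokernel are $G$--modules on which $z$ acts by the same scalar as on $W$. So the last integral lies in $3^m\Zt$ for all $k\geq 0$. The lemma follows because $u^{-1/2}$ is a polynomial in $u$ over $\ZZ[1/2]$.
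\end{proof}

\begin{lemma}
\label{l-proj}
Let $N$ be a $G$--bundle of rank $r\geq 1$ on a $G$--manifold $B$ and let $\pi:\PP(N)\to B$ be the bundle of lines in $N$.

(a) One has $I(B)\subseteq I(\PP(N))$.

(b) For every $G$--bundle $W$ on $B$, one has $\Ah(\PP(N),\pi^*W)\in I(B)$.
\end{lemma}

\begin{proof}
Let $h=c_1(\cO(1))$ and let $T_{\pi}$ be the tangent bundle along the fibers. The Riemann--Roch formula for a projective bundle says that
\begin{equation}
\pi_*\bigl(\Td(T_{\pi})e^{kh}\bigr)=\ch\Sym^kN^* \text{\; for \;} k\geq 0.
\label{eq-RR}
\end{equation}
(This holds for the universal bundle on a Grassmannian, hence for all $N$.) Let $R'\subseteq R(\PP(N))$ be the subring generated by $\pi^*R(B)$ and $e^h$. One has $\Ah(T_{\pi})=\Td(T_{\pi})u^{-1/2}$, where $u=e^{c_1(T_{\pi})}=e^{rh}\pi^*\ch(\det N)$. By \ref{t-RI}, $u^{-1/2}$ is a unit of $R'$. So \eqref{eq-RR} gives
\[
\pi_*\bigl(\Ah(T_{\pi})R'\bigr)=\pi_*\bigl(\Td(T_{\pi})R'\bigr)=R(B).
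\]
Multiply by $\Ah(TB)$ and integrate over $B$. We find that the numbers $\int\Ah(T\PP(N))\eta$, with $\eta\in R'$, are exactly the elements of $I(B)$. Both parts follow.
\end{proof}

\section{The centralizer of an element of class $3B$}
\label{sec-group}

Let $z\in\MM$ be an element of class $3B$ and let $C$ be its centralizer. We quote the following facts; see \cite{Atlas}, or step 2 in section 4.2 of \cite{BMW}.
\begin{enumerate}
\item The group $C$ has shape $3^{1+12}_+.2\op{Suz}$. In particular, it has a normal extraspecial subgroup $E$ of order $3^{13}$ with center $\langle z\rangle$.
\item The group $C$ has a subgroup $H$, isomorphic to the perfect group $6.\op{Suz}$, whose center contains $z$.
\item The central involution $\iota$ of $H$ fixes no non-trivial element of $E/\langle z\rangle$.
\end{enumerate}

\begin{lemma}
\label{l-37}
The pair $(C,z)$ satisfies condition \eqref{eq-m} with $m=7$.
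\end{lemma}

\begin{proof}
Let $U$ be a $\CC C$--module on which $z$ acts as a scalar $\zeta\neq 1$. The group $E$ has a unique irreducible module $S$ on which $z$ acts as $\zeta$, and $\dim S=3^6$. So $\dim U=3^6\dim U'$, where $U'=\op{Hom}_E(S,U)$. We have to show that $3$ divides $\dim U'$.

We make $H$ act on $S$ by the classical construction of the Weil representation. For each $h\in H$, the uniqueness of $S$ gives an operator $\rho(h)\in\op{GL}(S)$ such that $\rho(h)e\rho(h)^{-1}$ acts as $heh^{-1}$ for all $e\in E$. It is determined up to a scalar. Let $J$ be a multiple of $\rho(\iota)$ with $J^2=1$. A set of coset representatives for $E/\langle z\rangle$ gives a basis of $\op{End}(S)$. Conjugation by $J$ permutes the lines spanned by this basis. By (3), it preserves only the line of the identity. Hence $(\tr J)^2=1$, and the two eigenspaces of $J$ have dimensions $365$ and $364$.

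Since $\iota$ is central in $H$, the operator $\rho(h)J\rho(h)^{-1}$ is a multiple of $J$. Taking traces shows that it equals $J$. So $\rho(h)$ preserves both eigenspaces. Their dimensions differ by one, so there is exactly one scaling of $\rho(h)$ that has the same determinant on both. With this scaling, uniqueness shows that $\rho$ is a homomorphism and that $\rho(z)=1$.

Now $H$ acts linearly on $U'$ by $\varphi\mapsto h\circ\varphi\circ\rho(h)^{-1}$, and $z$ acts as $\zeta$. As $H$ is perfect, $z$ has determinant $1$ on $U'$. So $\zeta^{\dim U'}=1$.
\end{proof}

\begin{remark}
By \eqref{eq-MT}, the trace of $z$ on $V_2$ is $54$. So its $\omega$--eigenspace there has dimension $(196884-54)/3=30\cdot 3^7$, in agreement with the lemma. The seventh factor of $3$ comes from the complex Leech lattice, whose automorphism group is $6.\op{Suz}$. Allcock \cite{A:MP} points out that a group of the same shape as $C$ arises from the stabilizer in $\Gamma$ of a Leech cusp, by identifying the scalar $\omega$ of that lattice with a central Heisenberg translation.
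\end{remark}

\section{The covering ramified along the mirror}
\label{sec-mirror}

Let $G$, $z$ and $m$ be as in \ref{t-setup}. The goal of this section is the following divisibility theorem.

\begin{theorem}
\label{th-div}
Let $X$ be a $G$--manifold of dimension $2n\geq 2$. Assume that $z$ does not fix any component of $X$ pointwise. Then $I(X)\subseteq 3^{m-\lfloor n/2\rfloor}\Zt$.
\end{theorem}

We begin with a model case, in which $z$ acts trivially on the manifold but non-trivially on a line bundle. The theorem will be reduced to this case.

\begin{lemma}
\label{l-model}
Let $B$ be a $G$--manifold of dimension $2d$ on which $z$ acts trivially. Assume that $B$ has a $G$--line bundle $L$ of weight $1$. Then $I(B)\subseteq 3^{m-\lfloor d/2\rfloor}\Zt$.
\end{lemma}

\begin{proof}
By lemma \ref{l-index}, we need only consider $\Ah(B,W)$ for a $G$--bundle $W$ of weight $0$.

Let $V$ be either $W$ or $T_{\CC}B$, with Chern roots $v_1,v_2,\dotsc$. The $i$--th elementary symmetric function of the classes $e^{v_k}-1$ is an integral combination of the classes $\ch\Lambda^lV$. It equals $c_i(V)$ plus terms of higher degree. Let $c$ be a monomial of top degree in the Chern classes of $W$ and $T_{\CC}B$. Multiplying the expressions just described, we see that $c$ is an integral combination of Chern characters of $G$--bundles of weight $0$. So $c\ch L$ is an integral combination of Chern characters of $G$--bundles of weight $1$. Since $c$ has top degree, lemma \ref{l-index} gives
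\begin{equation}
\int_B c=\int_B\Ah(TB)\,c\ch L\;\in\;3^m\Zt.
\label{eq-chern}
\end{equation}

Next we bound denominators. The exponent of $3$ in $(k+1)!$ is at most $k/2$. So in the series $e^x$ and $\sinh(x/2)/(x/2)$, the coefficient of $x^k$ lies in $3^{-\lfloor k/2\rfloor}\Zt$. This bound in terms of the degree is preserved under products, and under inverting a series with constant term $1$. It therefore holds for $\prod_i a(x_i)\cdot\ch W$, viewed as a series in the Chern roots. By the theorem on symmetric functions, $3^{\lfloor d/2\rfloor}\Ah(B,W)$ is a $\Zt$--linear combination of the numbers \eqref{eq-chern}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-div}]
The proof uses three lemmas, which we state as they are needed and prove afterwards. Write $\mathfrak{a}=3^{m-\lfloor n/2\rfloor}\Zt$. Let $W$ be a $G$--bundle on $X$. We have to show that $\Ah(X,W)\in\mathfrak{a}$.

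Let $F$ be the fixed set of $z$, which may be empty. It is a $G$--invariant submanifold, and its components have positive codimension. On its normal bundle $N$ one has $z^2+z+1=0$. So $(2z+1)/\sqrt{3}$ is a complex structure on $N$ for which $z$ acts as $\omega$. This complex structure is $G$--invariant because $z$ is central. It gives $F$ a $G$--invariant orientation. The parts of $F$ of different dimensions are $G$--manifolds, and we treat them separately without further mention.

Identify a tubular neighborhood of $F$ equivariantly with the disc bundle of $N$. Let $D=\PP(N)$ and let $\nu=\cO(-1)$ be the tautological line bundle on $D$. The disc bundles of $N$ and $\nu$ have the same boundary. Replacing the first by the second gives the blow-up $b:\tX\to X$. This is a $G$--manifold in which the fixed set of $z$ is $D$, and $z$ acts on the normal line bundle $\nu$ as $\omega$. In other words, $z$ is a complex reflection of order three with mirror $D$. Lemma \ref{l-proj}(a) and lemma \ref{l-model}, applied to $(D,\nu)$, give
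\begin{equation}
I(F)\subseteq I(D)\subseteq 3^{m-\lfloor (n-1)/2\rfloor}\Zt\subseteq\mathfrak{a}.
\label{eq-IFID}
\end{equation}

\begin{lemma}
\label{l-blow}
One has $\Ah(X,W)-\Ah(\tX,b^*W)\in I(F)$.
\end{lemma}

Let $Y=\tX/\langle z\rangle$ and let $f:\tX\to Y$ be the quotient map. On the complement of the mirror, $f$ is a covering. Near the mirror, it is the map $v\mapsto v^{\otimes 3}$ from the disc bundle of $\nu$ to that of $\nu^{\otimes 3}$. These descriptions make $Y$ a smooth $G$--manifold of dimension $2n$ on which $z$ acts trivially. The map $f$ has degree $3$.

\begin{lemma}
\label{l-descend}
There is a $G$--bundle $V$ on $Y$ with $\Ah(\tX,b^*W)-\Ah(\tX,f^*V)\in I(D)$.
\end{lemma}

\begin{lemma}
\label{l-cover}
There is a $G$--line bundle $L$ of weight $1$ on $Y$ such that, for every vector bundle $V$ on $Y$,
\[
\Ah(\tX,f^*V)=\Ah\bigl(Y,V\otimes(L^{-1}\oplus\CC\oplus L)\bigr).
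\]
\end{lemma}

The three lemmas show that $\Ah(X,W)\in I(F)+I(D)+I(Y)$. Lemma \ref{l-model}, applied to $(Y,L)$, gives $I(Y)\subseteq\mathfrak{a}$. Together with \eqref{eq-IFID}, this proves the theorem.
\end{proof}

We now prove the three lemmas.

\begin{proof}[Proof of lemma \ref{l-blow}]
On the disc bundles of $N$ and $\nu$, the bundles $W$ and $b^*W$ are pulled back from $W|_F$. Compute both numbers by Chern--Weil forms, using metrics and connections that agree outside the disc bundles and are products near their common boundary. The contributions from outside cancel. What remains is the characteristic number of the closed manifold obtained by gluing the disc bundle of $N$ to the oppositely oriented disc bundle of $\nu$. As a bundle over $F$, this manifold is $\pi:\PP(N\oplus\CC)\to F$. So the difference equals $\Ah(\PP(N\oplus\CC),\pi^*(W|_F))$, which lies in $I(F)$ by lemma \ref{l-proj}(b).
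\end{proof}

For the other two lemmas, let $\Omega\subseteq\tX$ be the open disc bundle of $\nu$, with projection $\pi:\Omega\to D$. The bundle $\pi^*\nu$ has a tautological section, which is $G$--invariant and vanishes only on $D$. Use this section to glue $\pi^*\nu$ to the trivial line bundle on $\tX\setminus D$. We get a $G$--line bundle $\cO(D)$ on $\tX$ with an invariant section $\sigma$ that vanishes transversally along $D$.

\begin{proof}[Proof of lemma \ref{l-descend}]
Let $W_0\oplus W_1\oplus W_2$ be the decomposition of $(b^*W)|_D$ by weight. Over $\Omega$ there is an equivariant isomorphism $b^*W\simeq\bigoplus_i\pi^*W_i$. Define a $G$--bundle $W'$ on $\tX$ by taking $b^*W$ over $\tX\setminus D$ and $\bigoplus_i\pi^*(W_i\otimes\nu^{-i})$ over $\Omega$, and gluing the $i$--th summands by $\sigma^i$. Over $\Omega$, the bundle $W'$ is pulled back from a bundle of weight $0$ on $D$. Away from $D$, the group $\langle z\rangle$ acts freely. So $W'=f^*V$ for a $G$--bundle $V$ on $Y$.

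The difference $b^*W-W'$ comes from a class in the $K$--theory of $\Omega$ with compact support. The first Chern class of $\cO(D)$ relative to $\sigma$ is the Thom class $\tau$ of $\nu$. So this difference has Chern character $\sum_i\pi^*\ch(W_i)(1-e^{-i\tau})$, where $i$ runs over the weights $0,1,2$. Put $y=c_1(\nu)$. Integration along the fibers sends $\tau^k$ to $y^{k-1}$ for $k\geq 1$, and $\Ah(T\tX)|_D=\Ah(TD)a(y)$. Since $a(y)/y=e^{-y/2}/(1-e^{-y})$, we get
\[
\Ah(\tX,b^*W)-\Ah(\tX,W')
=\int_D\Ah(TD)\,e^{-y/2}\bigl(\ch W_1+(1+e^{-y})\ch W_2\bigr).
\]
This lies in $I(D)$, because $e^{-y/2}\in R(D)$ by \ref{t-RI}.
\end{proof}

\begin{proof}[Proof of lemma \ref{l-cover}]
Define a second action of $\langle z\rangle$ on $\cO(D)$ by $z*v=\omega^{-1}zv$. It commutes with $G$ and is trivial on the fibers over $D$. So the quotient of $\cO(D)$ by this action is a $G$--line bundle $L$ on $Y$, with $f^*L\simeq\cO(D)$. Since $zv=\omega(z*v)$, the element $z$ of $G$ acts on $L$ as $\omega$.

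The real bundle maps
\[
df:T\tX\to f^*TY \text{\;\; and \;\;} 3\sigma^2:\cO(D)\to\cO(D)^{\otimes 3}
\]
are isomorphisms away from $D$. Choose a connection on $\nu$ and give $\nu^{\otimes 3}$ the induced connection. The map $v\mapsto v^{\otimes 3}$ preserves horizontal subspaces. So over $\Omega$, the first bundle map is the direct sum of the second and the identity of $\pi^*TD$. Thus the two maps define the same compactly supported class in $KO(\Omega)$. It follows that
\[
T\tX-f^*TY=\cO(D)-\cO(D)^{\otimes 3} \text{\;\; in \;} KO(\tX).
\]
With $t=c_1(L)$, this gives
\[
\Ah(T\tX)=f^*\Bigl(\Ah(TY)\frac{a(t)}{a(3t)}\Bigr)
=\tfrac{1}{3}f^*\bigl(\Ah(TY)(e^{-t}+1+e^{t})\bigr).
\]
Multiply by $f^*\ch V$ and integrate. The degree of $f$ cancels the factor $\tfrac{1}{3}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-conn}]
Since $\MM$ is simple, the action is faithful and preserves orientation. So $z$ does not fix $X$ pointwise. By lemma \ref{l-37}, theorem \ref{th-div} applies with $G=C$ and $m=7$. As $n\leq 13$, it gives $I(X)\subseteq 3\Zt$. This proves (a). In (b), the coefficients are the integers $\Ah(X,\Theta_k)$, so (a) applies. For (c), note that $\chi(X,\cO_X)=\int_X\Ah(TX)e^{c_1(X)/2}$ and that $e^{c_1(X)/2}\in R(X)$ by \ref{t-RI}.
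\end{proof}

\begin{remark}
\label{r-sharp}
Theorem \ref{th-div} gives divisibility by $3$ in dimensions below $4m$, and this range cannot be enlarged. Let $G=3^{1+2m}_+$, which satisfies \eqref{eq-m}. It is a central product of $m$ Heisenberg groups, so it acts on $Y=(\CC\PP^2)^m$ with $z$ acting trivially. Take $L=\cO(k,\dotsc,k)$ with $k$ large and chosen so that $L$ has weight $1$. Since $G$ has exponent $3$, the bundle $\cO(3,\dotsc,3)$ descends to an ample line bundle on $Y/G$. So by Bertini's theorem, $L^{\otimes 3}$ has an invariant section with smooth zero locus. The cube roots of this section form a $G$--manifold $X\subseteq L$ of dimension $4m$ on which $z$ is a complex reflection. The formula in lemma \ref{l-cover} and lemma \ref{l-index} give
\[
\Ah(X)\equiv\Ah(Y)=(-1/8)^m \bmod 3^m\Zt.
\]
For $m=6$, this is a faithful action of $E$ on a connected $24$--manifold whose $\Ah$--genus is prime to $3$. So the subgroup $6.\op{Suz}$ is needed in our argument.
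\end{remark}

\section{The fixed points of $z$ and the cusp $q=1$}
\label{sec-fixed}

Theorem \ref{th-div} says nothing about the components that $z$ fixes pointwise. The next theorem shows that their total $\Ah$--genus can be read off from $\Phi_z$. Throughout this section $q=e^{-s}$ with $s>0$.

\begin{theorem}
\label{th-cusp}
Let $X$ be a closed $24$ dimensional manifold with a spin action of a group $\langle z\rangle$ of order $3$. Let $X_0$ be the union of the components of $X$ that $z$ fixes pointwise. Then
\[
\lim_{s\to 0}e^{-4\pi^2/s}\,\Phi_1(X)=\Ah(X)
\text{\;\; and \;\;}
\lim_{s\to 0}e^{-4\pi^2/s}\,\Phi_z(X)=\Ah(X_0).
\]
\end{theorem}

We do not assume $p_1(X)=0$, so these series need not be modular, and we estimate them directly. Let $P(q)=\prod_{n\geq 1}(1-q^n)^{-1}$. The transformation law of the eta function gives
\begin{equation}
P(q)\sim(s/2\pi)^{1/2}e^{\pi^2/(6s)} \text{\;\; as \;} s\to 0.
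\label{eq-P}
\end{equation}
For $\lambda\in\lbrace 1,\omega\rbrace$, define a power series $B_{\lambda}(x)$ and coefficients $\beta_l(\lambda)$, all depending on $q$, by
\[
B_{\lambda}(x)=\prod_{n\geq 1}(1-\lambda e^xq^n)^{-1}(1-\bar{\lambda}e^{-x}q^n)^{-1}
=B_{\lambda}(0)\exp\Bigl(\sum_{l\geq 1}\beta_l(\lambda)x^l\Bigr).
\]

\begin{lemma}
\label{l-B}
(a) One has $B_1(0)=P(q)^2$ and $0<B_{\omega}(0)\leq 1$.

(b) As $s\to 0$, one has $\beta_l(\lambda)=O(s^{-l-1})$.

(c) As $s\to 0$, the series $B_1(sx)/B_1(0)$ converges coefficientwise to $\pi x/\sin(\pi x)$.
\end{lemma}

\begin{proof}
Part (a) is clear, since $B_{\omega}(0)=\prod_n(1+q^n+q^{2n})^{-1}$. Taking logarithms gives
\[
l!\,\beta_l(\lambda)=\sum_{k\geq 1}\bigl(\lambda^k+(-1)^l\bar{\lambda}^k\bigr)\frac{k^{l-1}q^k}{1-q^k}.
\]
Part (b) follows from $1-q^k\geq 1-q$. If $l$ is odd, then $\beta_l(1)=0$. If $l$ is even, then $l!\,s^l\beta_l(1)$ is a Riemann sum that converges to
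\[
2\int_0^{\infty}\frac{u^{l-1}}{e^u-1}\,du=2(l-1)!\,\zeta(l),
\]
where $\zeta$ is the Riemann zeta function. Part (c) now follows from the expansion $\log(\pi x/\sin\pi x)=\sum_{k\geq 1}\zeta(2k)x^{2k}/k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-cusp}]
By the index theorem,
\[
\Phi_1(X)=q^{-1}P(q)^{24}\int_X\prod_{k=1}^{12}a(x_k)\frac{B_1(x_k)}{B_1(0)}.
\]
Replacing each $x_k$ by $sx_k$ multiplies the integral by $s^{12}$. Since $\pi x/\sin(\pi x)=a(2\pi ix)$, lemma \ref{l-B}(c) shows that $s^{12}$ times the integral converges to
\[
\int_X\prod_k a(2\pi ix_k)=(2\pi)^{12}\Ah(X).
\]
Together with \eqref{eq-P}, this gives the first limit.

For the second, we use the Lefschetz formula for the twisted Dirac operator (\cite{AS}; \cite[III.14]{LM}). It expresses $\Phi_z(X)$ as a sum over the components $F$ of the fixed set of $z$. Suppose $F$ has codimension $2r$. Give its normal bundle the complex structure for which $z$ acts as $\omega$, and let $y_1,\dotsc,y_r$ be its Chern roots. Let $\pm x_k$ be the Chern roots of $T_{\CC}F$. The contribution of $F$ is
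\[
\pm\, q^{-1}\int_F\;\prod_{k=1}^{12-r}a(x_k)B_1(x_k)\;\prod_{k=1}^{r}\frac{B_{\omega}(y_k)}{2\sinh(y_k/2+\pi i/3)},
\]
with a sign that does not depend on $q$.

If $r=0$, then $F$ is a component of $X_0$. Over $F$, the element $z$ acts on the spinors as $\pm 1$, hence as $1$, because it has order $3$. So these components together contribute $\Phi_1(X_0)$.

If $r\geq 1$, then the integral is $B_1(0)^{12-r}B_{\omega}(0)^r$ times a polynomial in finitely many of the $\beta_l(\lambda)$. The coefficients of this polynomial do not depend on $q$. By lemma \ref{l-B}(a) and (b), the contribution is $O(s^{-K}P(q)^{22})$ for some $K$. By \eqref{eq-P}, this is $o(e^{4\pi^2/s})$.

So $\Phi_z(X)=\Phi_1(X_0)+o(e^{4\pi^2/s})$. The second limit follows from the first, applied to $X_0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-main}]
Let $z\in\MM$ be of class $3B$ and let $X_0$ be as in theorem \ref{th-cusp}. By hypothesis, $\Phi_1(X)-\mu T_1$ and $\Phi_z(X)-\mu T_z$ are Laurent polynomials in $q$. So they remain bounded as $s\to 0$.

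The function $j$ takes the same value at $q=e^{-s}$ and at $q=e^{-4\pi^2/s}$. Hence $e^{-4\pi^2/s}T_1\to 1$. On the other hand, \eqref{eq-MT} shows that $T_z$ remains bounded as $s\to 0$. Theorem \ref{th-cusp} therefore gives
\[
\Ah(X)=\mu \text{\;\; and \;\;} \Ah(X_0)=0.
\]
Let $X_1=X\setminus X_0$. The centralizer $C$ of $z$ preserves $X_1$ and its orientation, and $z$ fixes no component of $X_1$ pointwise. By lemma \ref{l-37} and theorem \ref{th-div},
\[
\mu=\Ah(X_1)\in 3^{7-6}\Zt.
\]
So $3$ divides the integer $\mu$.
\end{proof}

\begin{remark}
The proof uses only the action of a Sylow $3$--subgroup of $C$. Such a subgroup also satisfies \eqref{eq-m} with $m=7$, as one sees by inducing its modules to $C$. So even the restriction of $V^{\natural}$ to this subgroup is not the equivariant Witten genus of a closed spin $24$--manifold.
\end{remark}

\end{document}
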